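\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Rank}{\mathsf{Rank}}
\newcommand{\Unrank}{\mathsf{Unrank}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\rt}{\mathsf{rt}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\emb}{\hookrightarrow}

\title{A Bijective Lov\'asz Local Lemma}
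\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the solutions of a constraint satisfaction problem (CSP) in the local lemma regime can be numbered efficiently and almost without gaps. Suppose that each constraint is violated with probability at most $p$ and shares variables with at most $\Delta$ constraints, and that $p\Delta^2\le1/10$. For fixed local parameters, we give deterministic polynomial-time algorithms for an injection from the $Z$ solutions into an interval of $(1+o(1))Z$ integers, and for its inverse. Unless $\mathsf{NP}=\mathsf{RP}$, the condition is optimal up to the constant.

As consequences we obtain a perfect sampler whose running time is polynomial in the \emph{worst case}, a code that stores every solution within one bit of the optimum, and an exact preparation of the uniform quantum superposition of all solutions. Under a condition of this order, perfect sampling was known in \emph{expected} time (Liu, Wang, Yin, Zhang, and Zhou, 2026).

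The construction has two components:
\begin{itemize}
\item A version of the $2$-tree expansion of Liu et al.\ in which every identity is an explicit bijection.
\item A \emph{clock} for the involution principle of Garsia and Milne. It cancels the negative terms of the expansion in a bounded number of steps and hands the unfinished cases to smaller instances.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{constraint satisfaction problem} (CSP) asks for an assignment of values to variables that satisfies a list of local constraints. When each constraint is rarely violated and meets few others, one can hope for increasingly complete control over the set of solutions.
\begin{itemize}
\item \textsc{Search.} Can we produce one solution?
\item \textsc{Counting and Sampling.} Can we estimate the number $Z$ of solutions, and draw one uniformly?
\item \textsc{Ranking.} Can we number the solutions using about $Z$ integers, and translate efficiently in both directions between a solution and its number?
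\end{itemize}
A numbering answers the first two questions: the length of the interval estimates $Z$, and decoding a random number gives a uniform solution. It also gives a guarantee for each individual solution, however atypical.

\paragraph*{The Search Problem.}
Let $p$ be the largest violation probability of a constraint, and let each constraint share variables with at most $\Delta$ constraints, itself included. The Lov\'asz local lemma (LLL) \cite{EL75} says that a solution exists if $\e p\Delta\le1$. The algorithm of Moser and Tardos \cite{MT10} finds one.

\paragraph*{The Counting and Sampling Problems.}
These problems were opened up by Moitra \cite{Moi19} and by Guo, Jerrum, and Liu \cite{GJL19}. They become intractable once $p\Delta^2$ exceeds a constant \cite{BGGGS19}. Liu, Wang, Yin, Zhang, and Zhou \cite{LWYZZ26} recently solved both under the matching condition $4\e p\Delta^2\le1$.

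\paragraph*{The Ranking Problem.}
Ranking goes back to enumerative coding \cite{Cov73} and to the compression of languages \cite{GS91}; see also \cite{TVZ05}. The standard method fixes the variables one at a time and divides the interval according to the number of completions. We know of no earlier ranking algorithm for general CSPs under a local lemma condition.

\subsection{Sampling Lov\'asz Local Lemma}\label{sec:history}

Write $n$ for the number of variables, $k$ for the largest number of variables in a constraint, and $Q$ for the largest domain size. A constraint is \emph{atomic} if it forbids exactly one local assignment. Table~\ref{tab:history} lists the results closest to ours.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Work & Constraints & Condition & Guarantee\\
\hline
\cite{HSW21} & atomic & $p^{0.175}\Delta\lesssim1$ & perfect sampling, expected time\\
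\cite{HWY22} & general & $kQ^2p\Delta^5\lesssim1$ & approximate sampling\\
\cite{WY24} & atomic & $p\Delta^{2+o_Q(1)}\lesssim1$ & approximate counting and sampling\\
\cite{Ach26,JMP26} & general & $p\Delta^2\lesssim1$, also asymmetric & approximate counting and sampling\\
\cite{LWYZZ26} & general & $4\e p\Delta^2\le1$ & approximate counting;\\
 & & & perfect sampling, expected time\\
\hline
This paper & general & $10p\Delta^2\le1$ & ranking;\\
 & & & perfect sampling, worst-case time\\
\hline
\end{tabular}
\caption{Counting and sampling in the local lemma regime. The symbol $\lesssim$ hides lower order factors.}\label{tab:history}
\end{table}

He, Sun, and Wu \cite{HSW21} gave the first perfect sampler for all atomic CSPs in a local lemma regime. Among their motivations was the question of whether some solutions are intrinsically harder to reach than others. Their sampler, like that of \cite{LWYZZ26}, is fast in expectation. Such a bound does not control the time spent on a particular output, and stopping a perfect sampler at a deadline can bias it \cite{Fil98}.

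The original notion of uniform generation, due to Jerrum, Valiant, and Vazirani \cite{JVV86}, is stricter. The algorithm must always stop in polynomial time and may report failure with constant probability, but it must output all solutions with exactly the same probability. Partial rejection sampling \cite{GJL19} can be used in this way, but it needs extremal instances or constraints with large intersections.

For self-reducible problems, \cite{JVV86} turns deterministic approximate counting into such a generator. As noted in \cite{HSW21}, it is unclear how to use this reduction under a local lemma condition. The obstacle is real. Take a $3$-CNF formula in which each variable occurs at most four times, and add seven fresh variables to each clause. Then $p=2^{-10}$ and $\Delta\le10$, so $p\Delta^2\le1/10$. Yet deciding whether there is a solution with all fresh variables false is $\mathsf{NP}$-complete \cite{Tov84}. So we cannot even approximate the number of completions of an arbitrary partial assignment.

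\subsection{Our Results}\label{sec:results}

Our main theorem ranks the solutions in spite of this obstacle. In the next three statements $k,Q,\Delta$ are fixed and the constraints are arbitrary.

\begin{theorem}[Theorem~\ref{thm:main}, Informal]\label{thm:informal}
If $p\Delta^2\le1/10$, then in deterministic polynomial time we can compute an integer $N\le(1+n^{-\Omega(1)})Z$, an injection from the solutions into $\{0,\dots,N-1\}$, and its inverse.
\end{theorem}

The condition contains the regime $4\e p\Delta^2\le1$ of \cite{LWYZZ26}. Since $N$ approximates $Z$, the number $1/10$ cannot be replaced by a sufficiently large constant unless $\mathsf{NP}=\mathsf{RP}$. This follows from \cite{BGGGS19}; the computation in terms of $\Delta$ is in the appendix of \cite{LWYZZ26}.

\begin{theorem}[Corollary~\ref{cor:sampling}, Informal]
If $p\Delta^2\le1/10$, then there is a uniform generator in the sense of \cite{JVV86}. One attempt takes worst-case polynomial time and reads at most $\log_2Z+2$ random bits.
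\end{theorem}

\begin{theorem}[Corollary~\ref{cor:quantum}, Informal]
If $p\Delta^2\le1/10$, then a polynomial-size quantum circuit prepares the uniform superposition of all solutions. It succeeds with constant probability, reports whether it succeeded, and is exact when it does.
\end{theorem}

The last statement is not a formal consequence of classical sampling: preparing such states for every efficiently samplable distribution would imply $\mathsf{SZK}\subseteq\mathsf{BQP}$ \cite{AT07}. We add three comments.
\begin{itemize}
\item \textbf{Compression.} Every solution can be stored in $\lceil\log_2Z\rceil+1$ bits and recovered in polynomial time. No fixed-length code can use fewer than $\lceil\log_2Z\rceil$ bits.
\item \textbf{Examples.} The results cover $k$-CNF formulas with $\Delta\le2^{k/2}/\sqrt{10}$, and proper $Q$-colorings of $k$-uniform hypergraphs with $\Delta\le Q^{(k-1)/2}/\sqrt{10}$.
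\item \textbf{Limitations.} Our running time is $n^{O(k\Delta\log Q)}$, as for the deterministic counter of \cite{LWYZZ26}. If only expected time matters, their near-linear sampler is much faster. We do not treat the asymmetric conditions of \cite{Ach26,JMP26}.
\end{itemize}

\subsection{Proof Overview}\label{sec:overview}

We never count completions of partial assignments; we only delete constraints. For a set $S$ of constraints, let $\Sol(S)$ be its set of solutions. We rank pairs consisting of a solution and an auxiliary integer, called the \emph{seed}.

Deleting a constraint and its neighbors leaves a smaller set $S^-$ and frees some variables, whose values we can append to the seed. This is injective, but it can enlarge the set to be ranked by a constant factor, and repeating it wastes an exponential factor. We need a step that wastes only a factor $1+n^{-2}$. The step may map into a disjoint union of many smaller instances, since each of them can be given its own interval.

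\paragraph*{The Expansion.}
The key tool of \cite{LWYZZ26} is an inclusion--exclusion expansion indexed by $2$-trees \cite{Alo91}. Applied recursively and cut off after $L$ violated constraints, as in \cite{LWYZZ26,JMP26}, it writes $|\Sol(S)|$ as a multiple of $|\Sol(S^-)|$ plus a relative error $2^{-\Omega(L)}$. We arrange this calculation as a tree of finite sets with signs, in which every node is related to its children by an explicit bijection.

\paragraph*{The Clock.}
The involution principle \cite{GM81,FP95} turns such a signed identity into an injection, by moving a token down through positive sets and up through negative ones. The samplers in \cite{Ach26,JMP26,LWYZZ26} also read signs as directions, for a random walk. However, a token can wander for exponentially long, and we may not discard even one.

Instead we give each token a start time in $\{0,\dots,K-1\}$, taken from the seed, and stop all tokens at the same deadline. There are now $K$ copies of the input and of the regular output. But two stopped tokens can never occupy the same position, so \emph{one} copy of the intermediate sets holds all of them. For polynomially large $K$ this copy is negligible. Each intermediate set lies in the solution set of a smaller instance, so the recursion ranks the stopped tokens as well. The counting behind this step is that of Kac's return time lemma \cite{Kac47}.

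\paragraph*{Removing the Seed.}
Each step consumes part of the seed and returns more, as in bits-back coding \cite{HvC93}. The seed grows geometrically, so the losses of the early, imprecise steps add up to a constant. To reduce this constant to $1+o(1)$, we borrow the first seed from the solution itself. Almost every solution has many variables, away from the first steps, that can be flipped freely. We use them as a register, much as in catalytic computation \cite{BCKLS14}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:subroutines} gives two subroutines, and Section~\ref{sec:rank} describes and analyzes the ranking algorithm. Section~\ref{sec:applications} derives the applications.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{0,\dots,N-1\}$ and use $\sqcup$ for a disjoint union whose elements are tagged by their summand. Logarithms have base $2$ unless another base is shown.

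\paragraph*{Constraint Satisfaction Problems.}
A CSP $\Phi$ has a set $V$ of $n$ variables with domains $\Omega_v=[q_v]$, where $2\le q_v\le Q$, and an ordered set $\Ccal$ of constraints. A constraint $C$ is a Boolean function, given by its table, of a set $\vbl(C)$ of at most $k$ variables. Put
\[
\Gamma(C)=\{C'\in\Ccal:\vbl(C)\cap\vbl(C')\ne\emptyset\},\qquad\Delta=\max_C|\Gamma(C)|.
\]
Let $p$ be the largest probability that a uniform assignment violates a given constraint.

We assume that every constraint can be violated, that every variable occurs in a constraint, and that $\Delta\ge2$. Other constraints can be deleted, and isolated variables or pairwise disjoint constraints can be numbered directly. Throughout the paper,
\begin{equation}\label{eq:condition}
b=10\Delta^2\ge40\qquad\text{and}\qquad p\le1/b.
\end{equation}

For $W\subseteq V$ let $\Omega_W=\prod_{v\in W}\Omega_v$. For $S\subseteq\Ccal$ let $\vbl(S)=\bigcup_{C\in S}\vbl(C)$. If $R\subseteq S$, then $\Sol_S(R)$ is the set of assignments in $\Omega_{\vbl(S)}$ that satisfy $R$, and $Z_S(R)$ is its size. We abbreviate $\Sol(S)=\Sol_S(S)$, $Z(S)=Z_S(S)$, and $Z=Z(\Ccal)$. In particular $Z(\emptyset)=1$.

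\paragraph*{Lov\'asz Local Lemma.}
We use the conditional form given by the usual proof.

\begin{theorem}[\cite{EL75}; see {\cite[Theorem 2.1]{HSS11}}]\label{thm:lll}
Suppose $0<x<1$ and $p\le x(1-x)^{\Delta-1}$. Then every $R\subseteq\Ccal$ is satisfiable, and a uniform assignment conditioned on satisfying $R$ violates any given constraint with probability at most $x$.
\end{theorem}

\begin{fact}\label{fct:delete}
Let $R'\subseteq R\subseteq S\subseteq\Ccal$ and let $j\ge0$ be an integer. If $|R\setminus R'|\le\Delta$, then $Z_S(R')\le\frac{10}9Z_S(R)$. If $|R\setminus R'|\le j\Delta^2$, then $Z_S(R')\le(5/4)^jZ_S(R)$.
\end{fact}
\begin{proof}
Theorem~\ref{thm:lll} applies with $x=2/b$, so adding one constraint multiplies the count by at least $1-2/b$. Now use $(1-2/b)^\Delta\ge9/10$ and $(1-2/b)^{\Delta^2}\ge4/5$.
\end{proof}

\paragraph*{Embeddings and Pieces.}
An \emph{embedding} $X\emb Y$ is an injection together with two deterministic algorithms. The first evaluates it. The second takes an element of $Y$ and returns its preimage, or $\bot$ if there is none. Both time bounds are for the worst case. Embeddings can be composed.

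A \emph{piece} is a set $\Sol(S)\times[M]$. We call $M$ its \emph{seed range}; its size is $MZ(S)$. For $R\subseteq S$, put $g(S,R)=|\Omega_{\vbl(S)\setminus\vbl(R)}|$. By appending the values of the variables outside $\vbl(R)$ to the seed, we identify
\begin{equation}\label{eq:free}
\Sol_S(R)\times[M]\quad\text{with the piece}\quad\Sol(R)\times[M\cdot g(S,R)].
\end{equation}

\section{Useful Subroutines}\label{sec:subroutines}

\subsection{A \textsf{Peel} Subroutine}

For nonempty $S\subseteq\Ccal$, let $C_S$ be its first constraint and let $S^-=S\setminus\Gamma(C_S)$. The subroutine \textsf{Peel} regards a solution of $S$ as an element of $\Sol_S(S^-)$ and applies \eqref{eq:free}.

\begin{proposition}\label{prop:peel}
\textsf{Peel} embeds $\Sol(S)\times[M]$ into $\Sol(S^-)\times[M\cdot g(S,S^-)]$. It multiplies the size by at most $10/9$, and $g(S,S^-)\ge b$.
\end{proposition}
\begin{proof}
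The size bound is Fact~\ref{fct:delete}. No variable of $C_S$ occurs in $S^-$. As $C_S$ has a violating assignment, $|\Omega_{\vbl(C_S)}|\ge1/p\ge b$. The inverse undoes \eqref{eq:free} and tests the deleted constraints.
\end{proof}

\subsection{A \textsf{Clock} Subroutine}

Given an embedding $X\sqcup D\emb Y\sqcup D$, we would like to cancel $D$. Algorithm~\ref{alg:clock} does so approximately, in bounded time.

\begin{algorithm}[ht]
\caption{The \textsf{Clock} subroutine}\label{alg:clock}
\DontPrintSemicolon
\KwIn{an embedding $F\colon X\sqcup D\emb Y\sqcup D$, an integer $K\ge1$, and $(z,t)\in X\times[K]$}
\KwOut{an element of $(Y\times[K])\sqcup D$}
\While{true}{
$z\gets F(z)$\;
\lIf{$z\in Y$}{\Return $(z,t)$}
\lIf{$t=K-1$}{\Return $z$}
$t\gets t+1$\;
}
\end{algorithm}

\begin{proposition}\label{prop:clock}
\textsf{Clock} is an embedding $X\times[K]\emb(Y\times[K])\sqcup D$. It makes at most $K$ calls to $F$, and its inverse makes at most $K$ calls to $F^{-1}$.
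\end{proposition}
\begin{proof}
The inverse starts from $(z,t)\in Y\times[K]$, or from $z\in D$ with $t=K-1$. It repeats the following. Replace $z$ by $F^{-1}(z)$, returning $\bot$ if there is no preimage. If $z\in X$, return $(z,t)$. Otherwise return $\bot$ if $t=0$, and decrease $t$ if $t>0$.

A run of \textsf{Clock} on $(z_0,t_0)$ is a sequence $z_0,z_1,\dots,z_j$ with $z_i=F(z_{i-1})$ and $z_1,\dots,z_{j-1}\in D$. The counter equals $t_0+i-1$ during the $i$-th call, and either $z_j\in Y$, or $z_j\in D$ and $t_0+j-1=K-1$. The runs of the inverse that do not return $\bot$ are exactly these sequences read backwards, with the same counter values.
\end{proof}

\section{The \textsf{Rank} Algorithm}\label{sec:rank}

This section proves the main theorem.

\begin{theorem}\label{thm:main}
Fix $k,Q,\Delta$ and put $\gamma=1/(100\log(10\Delta^2))$. There are deterministic algorithms that run in time $n^{O(k\Delta\log Q)}$ and do the following for every CSP with these parameters and $p\Delta^2\le1/10$.
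\begin{itemize}
\item \textsc{Length.} Compute an integer $N$ with $Z\le N\le(1+n^{-\gamma})Z$.
\item \textsc{Ranking.} Evaluate an injection $\Rank\colon\Sol(\Ccal)\to[N]$.
\item \textsc{Unranking.} Given $i\in[N]$, return the solution $\Unrank(i)$ of rank $i$, or $\bot$ if there is none.
\end{itemize}
\end{theorem}

\subsection{The Expansion Tree}\label{sec:tree}

Fix a nonempty $S\subseteq\Ccal$ and an integer $L\ge1$. We build a rooted tree, some of whose edges are \emph{marked}. Every node $\nu$ has a sign, a set of constraints $R_\nu\subseteq S^-$, and a finite set $X_\nu$.

Apart from the \emph{remainder leaves} introduced below, a node has a label $(T,A,R,m)$, where $T,A\subseteq S$, $R=R_\nu$, and $m\ge0$ is an integer. Its set is
\[
X_\nu=\{x\in\Omega_{\vbl(S)}: x\text{ violates every constraint of }T\text{ and satisfies }A\cup R\}\times[m].
\]
All labels will satisfy the following invariant.
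\begin{equation}\label{eq:invariant}
\text{A constraint of $T$ shares no variable with any other constraint of $T\cup R$.}
\end{equation}

\begin{definition}[Expansion Tree]\label{def:tree}
The root $\rt$ is positive and has label $(\emptyset,S\setminus S^-,S^-,b^L)$, so $X_\rt=\Sol(S)\times[b^L]$. At a node $\nu$ with label $(T,A,R,m)$, use the first rule that applies. A child has the sign of its parent unless we say otherwise.
\begin{enumerate}
\item[(1)] \textsc{Overflow.} If the path from the root to $\nu$ has $L$ marked edges, $\nu$ is an \emph{overflow leaf}.

\item[(2)] \textsc{Detach.} If some constraint of $R$ shares a variable with a constraint of $A$, let $C$ be the first one. The children are
\[
\nu'=(T,\,A,\,R\setminus\{C\},\,m),\qquad
\nu''=\bigl(T\cup\{C\},\,A\cup((R\cap\Gamma(C))\setminus\{C\}),\,R\setminus\Gamma(C),\,m\bigr).
\]
The edge to $\nu''$ is marked, and $\nu''$ has the opposite sign. Testing $C$ gives a bijection
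\begin{equation}\label{eq:detach}
X_\nu\sqcup X_{\nu''}\longleftrightarrow X_{\nu'}.
\end{equation}

\item[(3)] \textsc{Resample.} If $T\cup A\ne\emptyset$, let $W=\vbl(T\cup A)$. It is disjoint from $\vbl(R)$ by \eqref{eq:invariant} and because rule (2) does not apply. Let $E\subseteq\Omega_W$ consist of the assignments that violate all of $T$ and satisfy $A$, and write $|E|m=|\Omega_W|m'+\rho$ with $0\le\rho<|\Omega_W|$. The children are $\nu'=(\emptyset,\emptyset,R,m')$ and a \emph{remainder leaf} $\nu''$ with $R_{\nu''}=R$. The set $X_{\nu''}$ consists of the elements of $\Sol_S(R)$ whose restriction to $W$ is among the first $\rho$ elements of $\Omega_W$. Number $E\times[m]$, divide by $|\Omega_W|$ with remainder, and keep the variables outside $W$. This gives a bijection
\begin{equation}\label{eq:split}
X_\nu\longleftrightarrow X_{\nu'}\sqcup X_{\nu''}.
\end{equation}

\item[(4)] \textsc{Restore.} If $R\ne S^-$, let $C$ be the first constraint of $S^-\setminus R$. The children are
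\[
\nu'=(\emptyset,\,\emptyset,\,R\cup\{C\},\,m),\qquad
\nu''=(\{C\},\,R\cap\Gamma(C),\,R\setminus\Gamma(C),\,m).
\]
The edge to $\nu''$ is marked. Testing $C$ gives a bijection of the form \eqref{eq:split}.

\item[(5)] Otherwise $\nu$ is a \emph{main leaf}, and $X_\nu=\Sol_S(S^-)\times[m]$.
\end{enumerate}
We call the overflow leaves and remainder leaves \emph{small}.
\end{definition}

Each rule preserves \eqref{eq:invariant}. Indeed, a constraint joins a nonempty $T$ only from $R$, and when any constraint joins $T$, its neighbors leave $R$.

\begin{lemma}\label{lem:small}
If $\nu$ is a small leaf, then $X_\nu\emb\Sol_S(R_\nu)$. Otherwise $X_\nu\subseteq\Sol_S(R_\nu)\times[b^L]$.
\end{lemma}
\begin{proof}
The value of $m$ never increases along a path. So only overflow leaves need an argument. We claim that a labeled node below $t$ marked edges has $m\le b^{L-t+|T|}$. This holds at the root. A marked edge increases both $t$ and $|T|$ by one. At a \textsc{Resample} node, \eqref{eq:invariant} gives $|E|/|\Omega_W|\le b^{-|T|}$, so $m'\le b^{L-t}$.

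An overflow leaf therefore has $m\le b^{|T|}$. Let $E'\subseteq\Omega_{\vbl(T)}$ be the set of assignments that violate all of $T$. By \eqref{eq:invariant}, $|E'|m\le|\Omega_{\vbl(T)}|$, so we can embed $E'\times[m]$ into $\Omega_{\vbl(T)}$ by numbering both sets. We keep the other variables. As $\vbl(T)\cap\vbl(R)=\emptyset$, the result still satisfies $R$.
\end{proof}

\subsubsection{Bounds on the Tree}

\begin{lemma}\label{lem:tree}
The tree has at most $17(2\e\Delta^2)^L$ nodes. Every node has $|S^-\setminus R_\nu|\le(L+1)\Delta^2$, and every label has $|\vbl(T\cup A)|\le(L+1)k\Delta$. Moreover,
\begin{equation}\label{eq:total}
\sum_\nu Z_S(R_\nu)\le\theta_L\,b^LZ(S),\qquad\text{where }\theta_L=24\cdot0.68^L.
\end{equation}
\end{lemma}
\begin{proof}
Take a path from the root and cut it into \emph{phases} at the \textsc{Resample} edges. The first phase has only \textsc{Detach} edges. A later phase has unmarked \textsc{Restore} edges, then one marked \textsc{Restore} edge, and then \textsc{Detach} edges; the last phase may end early. The \emph{centers} of a phase are the constraints $C$ used on its marked edges, together with $C_S$ for the first phase. The whole path has at most $L+1$ centers.

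During a phase, every member of $T\cup A$ lies in $\Gamma(C)$ for a center $C$ of that phase. This bounds $|\vbl(T\cup A)|$. It also shows that every constraint removed from $R$ during the phase lies in $\bigcup_{C'\in\Gamma(C)}\Gamma(C')$ for such a center, and this set has size at most $\Delta^2$.

Once removals begin in a phase, $R$ only shrinks until the phase ends. So the removed constraints are distinct, and they differ from the constraint used on the marked \textsc{Restore} edge. Summing over the phases, the number of removals plus the number of marked \textsc{Restore} edges is at most $(L+1)\Delta^2$. This bounds $|S^-\setminus R_\nu|$.

Every \textsc{Detach} edge makes a removal, and every unmarked \textsc{Restore} edge undoes one. Hence the path has at most $h=2(L+1)\Delta^2$ \textsc{Detach} and \textsc{Restore} edges.

Delete the remainder leaves and contract the other \textsc{Resample} edges. We get a full binary tree of depth at most $h$. Each leaf is described by a word over $\{\text{marked},\text{unmarked}\}$ with at most $L$ marks, and these words stay distinct when padded to length $h$ with unmarked letters. So the number of leaves is at most
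\[
\sum_{t\le L}\binom ht\le\Bigl(\frac{\e h}L\Bigr)^L\le\e(2\e\Delta^2)^L.
\]
A child of a \textsc{Resample} node is not a \textsc{Resample} node, so each node of the binary tree stands for at most three original nodes. The node count follows from $6\e<17$.

Finally, Fact~\ref{fct:delete} gives $Z_S(R_\nu)\le(5/4)^{L+1}\cdot\frac{10}9Z(S)$. Since $17\cdot\frac54\cdot\frac{10}9<24$ and $\frac54\cdot2\e\Delta^2<0.68b$, we obtain \eqref{eq:total}.
\end{proof}

By Lemma~\ref{lem:tree}, we can build the tree and list the local assignments used in Definition~\ref{def:tree} and Lemma~\ref{lem:small} in time $\poly(n)\cdot Q^{O(k\Delta L)}$. The same bound applies to the resulting bijections and their inverses.

\subsubsection{Approximate Counting}

Let $a=a(S,L)$ be the sum of $\pm m$ over the main leaves, each taken with its sign. By \eqref{eq:detach} and \eqref{eq:split}, the signed size of $X_\nu$ is the sum of the signed sizes of its children's sets. Thus $|X_\rt|$ is the sum of the signed sizes at the leaves. Lemma~\ref{lem:small} and \eqref{eq:total} give
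\begin{equation}\label{eq:ratio}
\bigl|a\,Z_S(S^-)-b^LZ(S)\bigr|\le\theta_L\,b^LZ(S).
\end{equation}
This recovers the deterministic counter of \cite{LWYZZ26}, which we need in the following form.

\begin{corollary}\label{cor:count}
For every $S\subseteq\Ccal$ we can compute, in deterministic time $n^{O(k\Delta\log Q)}$, a rational $\widetilde Z(S)$ with $Z(S)\le\widetilde Z(S)\le(1+n^{-2})Z(S)$.
\end{corollary}
\begin{proof}
Choose $L=O(\log n)$ with $\theta_L\le n^{-3}/10$. By \eqref{eq:ratio}, the number $g(S,S^-)\,a/b^L$ equals $Z(S)/Z(S^-)$ up to a factor in $[1-\theta_L,1+\theta_L]$. Multiply these numbers along the chain $S,S^-,(S^-)^-,\dots$, which reaches $\emptyset$ within $n$ steps. Then multiply by $1+n^{-2}/5$.
\end{proof}

\subsection{The \textsf{Step} Subroutine}\label{sec:step}

We now turn \eqref{eq:ratio} into an embedding. For $L\ge12$ we have $\theta_L<1/4$, so \eqref{eq:ratio} and Fact~\ref{fct:delete} give
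\begin{equation}\label{eq:a}
a\ge\tfrac34\cdot\tfrac9{10}\,b^L\ge b^L/2.
\end{equation}

\begin{lemma}\label{lem:walk}
For $L\ge12$ there is an embedding, computable in time $\poly(n)\cdot Q^{O(k\Delta L)}$,
\[
\Sol(S)\times[b^{2L}]\ \emb\ \bigl(\Sol_S(S^-)\times[ab^L]\bigr)\ \sqcup\ \bigsqcup_\nu\bigl(\Sol_S(R_\nu)\times[b^L]\bigr).
\]
It changes only variables in $\bigcup_\nu\vbl(S\setminus R_\nu)$.
\end{lemma}
\begin{proof}
Call the bijection \eqref{eq:detach} or \eqref{eq:split} at an internal node its \emph{gate}. Direct the gate from left to right if the node is positive, and from right to left if it is negative. Inspecting the two kinds of gate shows the following.
\begin{itemize}
\item The set of a positive node is an output of its parent's gate and an input of its own gate.
\item The set of a negative node is an input of its parent's gate and an output of its own gate.
\end{itemize}
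The root has no parent, and the leaves have no gates so far. We add one gate shared by all main leaves. Its inputs are the sets of the positive main leaves. Its outputs are the sets of the negative main leaves and a new set $\Sol_S(S^-)\times[a]$. Since $a>0$, both sides are unions of the same number of copies of $\Sol_S(S^-)$, and the gate matches these copies in order.

Let $D$ be the disjoint union of the sets $X_\nu$ over all nodes other than the root and the small leaves. Let $Y$ be the disjoint union of $\Sol_S(S^-)\times[a]$ and the sets of the positive small leaves. Let $Y'$ be the disjoint union of the sets of the negative small leaves. Each summand of $D$ is an input of exactly one gate and an output of exactly one gate. So the gates together form a bijection from $X_\rt\sqcup Y'\sqcup D$ to $Y\sqcup D$. Restricting it gives an embedding $F\colon X_\rt\sqcup D\emb Y\sqcup D$.

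Apply Proposition~\ref{prop:clock} with $K=b^L$. We get
\[
\Sol(S)\times[b^{2L}]=X_\rt\times[K]\ \emb\ (Y\times[K])\sqcup D.
\]
A positive small leaf contributes $X_\nu\times[K]$ to the right side, and a node in $D$ contributes $X_\nu$. By Lemma~\ref{lem:small}, each of these embeds into $\Sol_S(R_\nu)\times[b^L]$.

Values of variables are changed only at \textsc{Resample} gates and overflow leaves, and only inside $\vbl(T\cup A)\subseteq\vbl(S\setminus R_\nu)$. The time bound holds because $K=2^{O(\Delta L)}$.
\end{proof}

The pieces in the last union have small seed ranges, so we peel them before recursing.

\begin{proposition}[\textsf{Step}]\label{prop:step}
Let $S\ne\emptyset$, let $L\ge0$ and $M\ge b^{3L}$ be integers, and put $\delta_L=25(4/5)^L$. We can embed $\Sol(S)\times[M]$ into the disjoint union of a \emph{main piece} $\Sol(S^-)\times[M_0]$ and at most $17b^L$ \emph{side pieces} $\Sol(R_j)\times[M_j]$ with $R_j\subseteq S^-$, such that the following holds.
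\begin{itemize}
\item[(1)] The main piece has size at most $(1+\delta_L)MZ(S)$. The side pieces have total size at most $\delta_LMZ(S)$.
\item[(2)] Every piece with a nonempty set of constraints has seed range at least $\sqrt b\,M$.
\item[(3)] There is a set $U\subseteq S$ with $|U|\le b^{2L+2}$ such that every piece contains the constraints $S\setminus U$, and the embedding keeps the values of all variables outside $\vbl(U)$.
\item[(4)] The list of pieces, the set $U$, the embedding, and its inverse can be computed in time $\poly(n,\log M)\cdot Q^{O(k\Delta(L+1))}$.
\end{itemize}
\end{proposition}
\begin{proof}
For $L<12$ we have $\delta_L>1/9$, and we use \textsf{Peel} with no side pieces.

Let $L\ge12$ and $J=\lceil M/b^{2L}\rceil$, so that $M\le Jb^{2L}\le(1+b^{-L})M$. Regard $[M]$ as a subset of $[b^{2L}]\times[J]$. Apply Lemma~\ref{lem:walk}, carrying the last coordinate along, and use \eqref{eq:free}. The first summand is the main piece. Each node $\nu$ gives one further piece, to which we apply \textsf{Peel} $L$ times, stopping early if no constraint remains. These are the side pieces.

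By \eqref{eq:ratio}, the main piece has size
\[
Jab^LZ_S(S^-)\le(1+b^{-L})(1+\theta_L)MZ(S)\le(1+\delta_L)MZ(S).
\]
By \eqref{eq:total} and Proposition~\ref{prop:peel}, the side pieces have total size at most
\[
(10/9)^L\,Jb^{2L}\,\theta_LZ(S)\le(1+b^{-L})\cdot24\cdot0.76^L\,MZ(S)\le\delta_LMZ(S).
\]
This proves Item (1).

By \eqref{eq:a}, $M_0=Jab^Lg(S,S^-)\ge bM/2\ge\sqrt b\,M$. Before peeling, the piece of $\nu$ has seed range $Jb^Lg(S,R_\nu)\ge b^{1-L}M$. After $L$ peelings this is at least $bM$. This proves Item (2).

For Item (3), take $U=\bigcup_j(S\setminus R_j)$. It contains $S\setminus R_\nu$ for every $\nu$. Each of its at most $17b^L$ terms has size at most $\Delta+(L+1)\Delta^2+L\Delta\le b^{L+1}$. The variables changed in Lemma~\ref{lem:walk} and those moved into the seed all lie in $\vbl(U)$. Item (4) follows from Lemma~\ref{lem:walk}.
\end{proof}

\subsection{Ranking with a Seed}\label{sec:seeded}

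\begin{proposition}\label{prop:seeded}
Let $\beta=\log(5/4)/(3\log b)$. For every $S\subseteq\Ccal$ and $M\ge1$, we can compute an integer $N$ and an embedding $\Sol(S)\times[M]\emb[N]$ with
\[
N\le\exp\bigl(3/n+1875M^{-\beta}\bigr)\cdot MZ(S).
\]
The running time is $\poly(\log(2M))\cdot n^{O(k\Delta\log Q)}$. In particular, $N=O(MZ(S))$ with an absolute constant.
\end{proposition}
\begin{proof}
Let $L_*=O(\log n)$ be the least integer with $2\delta_{L_*}\le n^{-2}$. For $0\le i\le n$ define
\[
L_i=\min\Bigl\{L_*,\Bigl\lfloor\tfrac13\log_bM+\tfrac i6\Bigr\rfloor\Bigr\},\qquad
\phi_i=\prod_{j=i}^{n-1}(1+2\delta_{L_j})(1+n^{-2}).
\]
Say that a piece $\Sol(R)\times[M']$ is \emph{$i$-admissible} if $|\vbl(R)|\le n-i$, and either $R=\emptyset$ or $M'\ge b^{i/2}M$. Its \emph{capacity} is
\[
N_i(R,M')=\lfloor\phi_iM'\widetilde Z(R)\rfloor,
\]
with $\widetilde Z$ from Corollary~\ref{cor:count}. Algorithm~\ref{alg:seeded} embeds every $i$-admissible piece into $[N_i(R,M')]$, as we now check by downward induction on $i$.

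\begin{algorithm}[ht]
\caption{The \textsf{SeededRank} algorithm}\label{alg:seeded}
\DontPrintSemicolon
\KwIn{a depth $i$, an $i$-admissible piece $\Sol(R)\times[M']$, and an element $(x,w)$ of it}
\KwOut{an integer in $[N_i(R,M')]$}
\lIf{$R=\emptyset$}{\Return $w$}
Apply \textsf{Step} with parameter $L_i$, obtaining pieces $\Sol(R_j)\times[M_j]$ for $j=0,1,\dots$\;
Let $(x',w')$ be the image of $(x,w)$, and let $\ell$ be the index of its piece\;
\Return $\sum_{j<\ell}N_{i+1}(R_j,M_j)+\textsf{SeededRank}\bigl(i+1,\Sol(R_\ell)\times[M_\ell],(x',w')\bigr)$\;
\end{algorithm}

If $R=\emptyset$, as it must be when $i=n$, then $N_i(R,M')\ge M'$ and we are done. Otherwise $M'\ge b^{i/2}M\ge b^{3L_i}$, so \textsf{Step} applies. Its pieces are $(i+1)$-admissible by Item (2) of Proposition~\ref{prop:step} and because $|\vbl(R^-)|<|\vbl(R)|$. By Item (1),
\[
\sum_jN_{i+1}(R_j,M_j)\le\phi_{i+1}(1+n^{-2})(1+2\delta_{L_i})M'Z(R)\le\phi_iM'\widetilde Z(R).
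\]
The left side is an integer, so it is at most $N_i(R,M')$. Thus the consecutive intervals given to the pieces fit. The inverse finds the interval containing its input, decodes recursively, and inverts \textsf{Step}. It returns $\bot$ if any of these fails.

Each capacity is given by a formula, so both directions follow a single branch of the recursion, of depth at most $n$. The seed ranges on this branch are at most $\phi_0MZ(S)$. This gives the running time.

Finally, take $N=N_0(S,M)$ and put $\lambda=\frac13\log_bM$. The sequence $\lfloor\lambda+j/6\rfloor$ takes each value at most six times, so
\[
\sum_{j<n}2\delta_{L_j}\le\frac1n+6\sum_{L\ge\lfloor\lambda\rfloor}50(4/5)^L\le\frac1n+1875(4/5)^\lambda.
\]
Here $(4/5)^\lambda=M^{-\beta}$. The $n+1$ factors $1+n^{-2}$ contribute at most $\exp(2/n)$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

With $M=1$, Proposition~\ref{prop:seeded} already ranks the solutions with $N=O(Z)$. To get $N=(1+o(1))Z$ we take the initial seed from the solution.

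\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large in terms of $k$ and $\Delta$, since otherwise we list all solutions. Set
\[
L=\Bigl\lfloor\frac{\log n}{4\log b}\Bigr\rfloor,\qquad s=\lceil3L\log b\rceil,\qquad M=2^s,\qquad r=10s.
\]

\paragraph*{The first steps.}
Apply \textsf{Step} with parameter $L$ to $\Sol(\Ccal)\times[M]$, then to its main piece, and so on, $L$ times in all. Let $U$ be the union of the sets from Item (3) of Proposition~\ref{prop:step}. Then $|U|\le Lb^{2L+2}=o(n)$, while $|\Ccal|\ge n/k$. So no piece runs out of constraints. We obtain an embedding
\[
G\colon\Sol(\Ccal)\times[M]\ \emb\ \bigsqcup_{j\ge0}\Sol(R_j)\times[M_j]
\]
that keeps the values of the variables outside $\vbl(U)$, with $R_j\supseteq\Ccal\setminus U$ and $M_j\ge M$ for all $j$. Let piece $0$ be the last main piece. It has $M_0\ge b^{L/2}M$ and size at most $(1+\delta_L)^LMZ$. The other pieces have total size at most $L\delta_L(1+\delta_L)^LMZ$.

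\paragraph*{The register.}
For $v\in V$, let $W_v$ be the set of variables that occur in a constraint together with $v$, including $v$. Then $|W_v|\le k\Delta$, and $u\in W_v$ if and only if $v\in W_u$. Since $|U|+r=o(n)$, we can greedily choose $v_1,\dots,v_r$ such that the sets $W_{v_i}$ are disjoint from each other and from $\vbl(U)$. Let $W^*$ be their union.

In each domain pair the values $2t$ and $2t+1$; one value stays unpaired if the domain size is odd. To \emph{flip} a variable is to replace its value by its partner, and an unpaired value is left alone. Say that $v_i$ is \emph{free} in an assignment $x$ if its value is paired and all constraints containing $v_i$ are satisfied both before and after the flip. This depends only on the values on $W_{v_i}$, and it is unaffected by flipping any of $v_1,\dots,v_r$.

Call $x$ \emph{rich} if at least $s$ of the $v_i$ are free, and \emph{poor} otherwise. For rich $x$, the parities of the values of the first $s$ free variables form an integer $\reg(x)\in[M]$. Let $x[w]$ be the assignment obtained by flipping some of these $s$ variables so that $\reg$ becomes $w$. If $R\supseteq\Ccal\setminus U$ and $x\in\Sol(R)$ is rich, then $x[w]\in\Sol(R)$, with the same free variables.

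\paragraph*{Rich solutions.}
For a rich $x\in\Sol(\Ccal)$, compute
\[
G\bigl(x[0],\reg(x)\bigr)=(y,w)\in\Sol(R_j)\times[M_j].
\]
The assignments $y$ and $x[0]$ agree on $W^*$, so $y$ is rich and $\reg(y)=0$. Write $w=w_1M+w_0$ with $w_0\in[M]$, and map $x$ to
\[
(y[w_0],w_1)\in\Sol(R_j)\times\bigl[\lceil M_j/M\rceil\bigr].
\]
This is an embedding. From $y[w_0]$ we read off $w_0$ and $y$; inverting $G$ then gives $x[0]$ and $\reg(x)$, and hence $x$. After rounding, piece $0$ has seed range at least $b^{L/2}$ and size at most $(1+b^{-L/2})(1+\delta_L)^LZ$. The others have total size at most $2L\delta_L(1+\delta_L)^LZ$.

\paragraph*{Poor solutions.}
Let $P\subseteq\Omega_{W^*}$ be the set of poor assignments. We can list it, since $|W^*|=O(k\Delta\log n)$. Under the uniform distribution the events ``$v_i$ is free'' are independent. Each fails with probability at most $1/3+2\Delta p<0.44$. Hoeffding's inequality gives
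\[
|P|/|\Omega_{W^*}|\le\exp(-2\cdot0.46^2\,r).
\]
Let $U^*$ be the set of constraints with a variable in $W^*$, so $|U^*|\le r\Delta^2$. A poor solution consists of an element of $P$ and an assignment to $V\setminus W^*$ that satisfies $\Ccal\setminus U^*$. Such pairs form a piece with constraints $\Ccal\setminus U^*$. By Fact~\ref{fct:delete}, its size is at most
\[
\exp(-2\cdot0.46^2\,r)\,(5/4)^rZ\le\e^{-r/5}Z\le b^{-6L}Z.
\]

\paragraph*{The length.}
We have embedded $\Sol(\Ccal)$ into polynomially many pieces. Rank each of them by Proposition~\ref{prop:seeded} and concatenate the intervals. Piece $0$ costs a further factor
\[
\exp\bigl(3/n+1875\,b^{-\beta L/2}\bigr)=1+O\bigl((4/5)^{L/6}\bigr),
\]
and every other piece costs a factor $O(1)$. Each of $L\delta_L$, $b^{-L/2}$, and $b^{-6L}$ is $O((4/5)^{L/6})$. Hence the total length is
\[
N\le\bigl(1+O((4/5)^{L/6})\bigr)Z\le\bigl(1+O(n^{-0.013/\log b})\bigr)Z\le(1+n^{-\gamma})Z
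\]
for large $n$. Injectivity gives $N\ge Z$. All the maps and their inverses take time $n^{O(k\Delta\log Q)}$.
\end{proof}

\section{Applications}\label{sec:applications}

In this section $k,Q,\Delta$ are fixed. Let $N$ be as in Theorem~\ref{thm:main} and put $\ell=\lceil\log N\rceil$. Since $N\le2Z$, we have $\ell\le\lceil\log Z\rceil+1$ and $2^\ell<4Z$. The first inequality is the compression bound of Section~\ref{sec:results}. We set $\Unrank(i)=\bot$ for $N\le i<2^\ell$.

\subsection{Perfect Sampling: Uniform Distribution}

\begin{corollary}\label{cor:sampling}
If $p\Delta^2\le1/10$, there is an algorithm that reads $\ell<\log Z+2$ fair random bits, always stops in polynomial time, and returns a solution or $\bot$. Every solution is returned with probability exactly $2^{-\ell}$, and $\bot$ with probability less than $3/4$. Given a solution, the random bits that produce it can be computed in polynomial time.
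\end{corollary}
\begin{proof}
Apply $\Unrank$ to a uniform element of $[2^\ell]$. The bits that produce $x$ are those of $\Rank(x)$.
\end{proof}

Returning the first success among $t$ attempts lowers the failure probability to $(3/4)^t$ and keeps the output exactly uniform.

\subsection{Perfect Sampling: Arbitrary Distribution}

As in \cite{HSW21}, let each variable $v$ carry a distribution $\Dcal_v$, and define $p$ using the product of these distributions. We assume that their probabilities are positive rationals written in binary.

\begin{corollary}\label{cor:weighted}
If $p\Delta^2\le1/10$, there is an algorithm that always stops in time polynomial in the input length and returns a solution with probability $\Omega(1)$, and $\bot$ otherwise. The probability of returning a solution $x$ is exactly proportional to $\prod_v\Dcal_v(x_v)$.
\end{corollary}
\begin{proof}
Let $d_v\ge2$ be a common denominator of the probabilities in $\Dcal_v$. Replace $v$ by a uniform variable on $[d_v]$, and cut $[d_v]$ into one interval of length $d_v\Dcal_v(q)$ for each old value $q$. This preserves $k$, $\Delta$, and $p$. An old solution $x$ corresponds to $\prod_vd_v\Dcal_v(x_v)$ new solutions.

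The new domains may be exponentially large. However, the proof of Proposition~\ref{prop:seeded} lists local assignments only to count and number the sets $E$ in Definition~\ref{def:tree} and $E'$ in Lemma~\ref{lem:small}. Each of these is a disjoint union of at most $Q^{(L+1)k\Delta}$ products of intervals, so we can count and number it without listing it. Hence Proposition~\ref{prop:seeded} holds for the new instance with polynomial running time.

Apply it with $S=\Ccal$ and $M=1$. Decode a uniform integer below the smallest power of two that is at least the resulting $N$, and translate the result back to the old values.
\end{proof}

\subsection{Quantum Sampling}

\begin{corollary}\label{cor:quantum}
If $p\Delta^2\le1/10$, we can construct in polynomial time a circuit of Hadamard, NOT, and Toffoli gates with one measured flag qubit, such that the following holds. The flag equals $1$ with probability more than $1/4$. In that case the output register is exactly in the state
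\[
\frac1{\sqrt Z}\sum_{x\in\Sol(\Ccal)}|x\rangle,
\]
and all work qubits are $|0\rangle$.
\end{corollary}
\begin{proof}
Any deterministic polynomial-time function can be added modulo $2$ to a register by a polynomial-size reversible circuit that leaves no garbage \cite{Ben73}. Prepare $2^{-\ell/2}\sum_{i\in[2^\ell]}|i\rangle$ and compute the flag ``$\Unrank(i)\ne\bot$''. It equals $1$ with probability $Z/2^\ell>1/4$, and the state is then $Z^{-1/2}\sum_x|\Rank(x)\rangle$. Write $\Unrank(i)$ into a second register. Then add $\Rank$ of the second register to the first, which clears the first register.
\end{proof}

\end{document}
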